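# Diffraction limits on the optical limiting properties of fullerenol/polymer composites and other nonlinear absorbers

Claude

*Autonomous unpublished manuscript*

The lowest limiting threshold available from a given nonlinear absorber is studied theoretically, allowing any paraxial beam, any focusing and any concentration profile along the axis. Closed-form bounds on the transmittance are proved at all input levels. For a purely absorptive medium of wavenumber $k$ and nonlinear absorption coefficient $\beta$, the best threshold power of a single cell lies between 0.94 and 1.69 times $2/(k\beta)$, and the output cannot be clamped below $32/(27k\beta)$. Corresponding energy bounds hold for reverse saturable absorbers, including saturation. Nonlinear refraction is also treated, and the optimum for a cascade of many foci is found exactly. Applied to published Z-scan coefficients of $C_{60}$, fullerenol and a fullerenol/polymer composite, the bounds extend a comparison made at one beam waist to all beams.

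## 1. Introduction

Solutions of $C_{60}$ are a standard reference for optical limiting [1]. Elim *et al.* [2] compared them at 532 nm with fullerenol (Fol) and with Fol/poly(styrene-co-4-vinylpyridine) (Fol/PSVPy32). At 70% linear transmittance and a 35 μm waist, the derivatives had smaller nonlinear coefficients and higher thresholds than $C_{60}$, and concentrated samples performed better. A threshold measured in this way depends on the optics as well as on the material. It does not tell us how well the material could perform, or whether another beam would reverse the ranking.

Thick limiters have been analyzed by a constant-shape approximation [3], by perturbation theory for Gaussian beams [4], by optimizing the dye distribution [5,6] and by numerical propagation [7]. Cascaded foci have also been demonstrated [8]. These studies treat specified beams. Bounds over all illuminations are known for linear scatterers [9,10] and for weak multiphoton absorption at a point [11]. To our knowledge, no such bound has been given for a limiter at its operating point, where the beam is strongly depleted and reshaped. Here we derive one and show that Gaussian beams come close to it.

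The argument combines the optical-theorem constraint used in [9] with the sharp Strichartz inequality [12], which has previously been applied to small solutions of the lossless nonlinear Schrödinger equation [13]. No new experiment or simulation is reported.

## 2. Description of sample

The sample fills $0<z<L$ and has linear index $n_0$ and linear absorption coefficient $\alpha_0(z)\ge0$. Set $k_0=2\pi/\lambda$, $k=n_0k_0$, $m(z)=\exp(-\int_0^z\alpha_0)$ and $T_0=m(L)$. Writing the irradiance as $I=m|u|^2$, the paraxial equation at each retarded time $t$ is

$$\partial_z u=\frac{i}{2k}\nabla^2u-\frac12(V-iQ)u. \tag{1}$$

Here $\nabla$ acts on the transverse coordinate $\mathbf r$, $V\ge0$ is the induced absorption coefficient, and $Q=2k_0\Delta n$. We assume $|Q|\le\eta V$ for a constant $\eta\ge0$.

All transmitted light is collected. The transmittance divided by $T_0$ is denoted by $T$, and $A=1-T$. The *optimal threshold* is the infimum of the inputs at which some beam gives $T\le1/2$.

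Two classes of response are considered. In each, $q$ denotes the input in a natural unit.

**Class I (instantaneous).** Here $V\le\beta I$. For input power $P$,

$$q=P/P_*,\qquad P_*=2/(k\beta).$$

This class contains the *cubic law* $V=\beta I$, $\Delta n=n_2I$ used in [2], with $\eta=2k_0|n_2|/\beta$.

**Class II (cumulative).** Here $V(t)^2\le2\kappa\int_{-\infty}^tVI\,dt'$ at every point, and $T$ refers to energy. For input energy $E$,

$$q=E/E_*,\qquad E_*=4/(k\kappa).$$

This class contains the *three-level law*

$$V=V_\infty\left(1-e^{-\kappa F/V_\infty}\right),\qquad F=\int_{-\infty}^tI\,dt',$$

because $\partial_tV\le\kappa I$. For ground- and excited-state cross sections $\sigma_g,\sigma_e$ and unit yield, $V_\infty=\alpha_0(\sigma_e/\sigma_g-1)$ and $\kappa=\alpha_0(\sigma_e-\sigma_g)/\hbar\omega$. The case $V_\infty=\infty$ is the *unsaturated law* $V=\kappa F$.

Class II also covers general kinetics. Suppose that excited molecules, of density $N_e$, are created only by ground-state absorption, and that their cross sections exceed $\sigma_g$ by amounts between $\delta_1>0$ and $\delta_2$. Then $\delta_1N_e\le V\le\delta_2N_e$ and $\partial_tN_e\le\alpha_0I/\hbar\omega$. Integrating $\partial_tN_e^2$ gives the Class II condition with $\kappa=\alpha_0\delta_2^2/(\delta_1\hbar\omega)$. Intersystem crossing, decay and bimolecular quenching are all allowed.

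In a graded sample, $\beta$ and $\kappa$ denote the largest values present. The three named laws are taken in uniform samples.

## 3. Theoretical Descriptions

Let $U(z)=e^{iz\nabla^2/2k}$ be free propagation. We use three published inequalities. The first is the sharp Strichartz inequality [12], in which Gaussian beams give equality:

$$\iint|U(z)f|^4\,d^2r\,dz\le\frac k2\|f\|_2^4. \tag{2}$$

The second is Beckner's Hausdorff–Young inequality [14], applied to the Fresnel integral:

$$\|U(z)f\|_4\le2\cdot3^{-3/4}\left(\frac{k}{2\pi|z|}\right)^{1/2}\|f\|_{4/3}. \tag{3}$$

The third is Lieb's Hardy–Littlewood–Sobolev inequality on the line [15], for $\varphi\ge0$:

$$\iint\frac{\varphi(z)\varphi(z')}{|z-z'|^{1/2}}\,dz\,dz'\le\frac{\Gamma(1/4)}{\Gamma(3/4)}\|\varphi\|_{4/3}^2. \tag{4}$$

Solutions of Eq. (1) are understood in the usual sense: continuous in $z$ with values in $L^2$, and in $L^4$ over the sample. For pulses, $u$ takes values in $L^2(dt)$, and the estimates carry over by Minkowski's inequality.

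For the three named laws, the standard contraction argument [16] gives local solutions and preserves finiteness of $\|\nabla u\|_2$ and $\|\mathbf ru\|_2$. These solutions extend through the sample, because either $V$ is bounded or the absorbed power or energy bounds the $L^4$ norm.

Define

$$\mu=\frac{2\cdot3^{-3/4}\,\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}\approx1.465,\qquad \nu=1-\mu\eta,\qquad x_1=\left(1+\sqrt{1-\nu}\right)^{-2}.$$

Let $a(x)=4x/(1+\nu x)^2$ for $0\le x\le x_1$, and $a(x)=1$ for $x>x_1$. On $[0,x_1]$ we have $1+\nu x>0$, and $a$ increases from 0 to 1.

The first lemma limits the loss caused by any pattern of induced absorption.

**Lemma 1.** *At a fixed time, let $x=(k/32)^{1/2}\|V\|_2$, with the norm taken over the sample volume. The fraction $A$ of power lost obeys $A\le a(x)$. Equivalently,*

$$x\ge\frac{A}{\left(1+\sqrt{1-\nu A}\right)^2}. \tag{5}$$

*Proof.* Normalize $\|u(0)\|_2=1$ and set $f=Vu$. Power balance gives $A=\iint V|u|^2=\langle f,u\rangle$. Hölder's inequality gives $\|f\|_{4/3}^2\le\|V\|_2A$, so

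$$(k/2)^{1/2}\|f\|_{4/3}^2\le4xA.$$

Put $b=\int_0^LU(-z)f(z)\,dz$. The dual form of (2) gives $\|b\|_2^2\le4xA$.

Let $Gf(z)=\int_0^zU(z-z')f(z')\,dz'$. Adding the regions $z'<z$ and $z'>z$ shows that $2\,\mathrm{Re}\langle f,Gf\rangle=\|b\|_2^2$.

Next apply (3) and (4) with $\varphi(z)=\|f(z)\|_{4/3}$. Since $|Qu|\le\eta|f|$, and the region $z'<z$ contributes half of the integral in (4),

$$|\langle f,G(Qu)\rangle|\le\tfrac12\mu\eta\,(k/2)^{1/2}\|f\|_{4/3}^2\le2\mu\eta xA.$$

The integral form of Eq. (1) is $u=U(z)u(0)-\frac12Gf+\frac i2G(Qu)$. Pairing it with $f$ and taking real parts yields

$$A\le\|b\|_2-\tfrac14\|b\|_2^2+\mu\eta xA.$$

Only $x\le x_1\le1$ needs consideration. Then $\|b\|_2\le2\sqrt{xA}\le2$, and $s-s^2/4$ increases on $[0,2]$. Hence $A\le2\sqrt{xA}-\nu xA$, which is $A\le a(x)$. Inverting $a$ gives (5). ∎

The second lemma guarantees a minimum loss for a Gaussian input, however it is later distorted. It uses the method of moments [17]. Let $w(z)$ be the radius of the freely propagating beam, $w_0$ its waist and $z_0=kw_0^2/2$.

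**Lemma 2.** *Assume either the cubic law with $n_2\le0$ (and put $V_\infty=\infty$), or the three-level or unsaturated law with $Q=0$. Let $T(z)$ be the normalized transmittance of a Gaussian input up to depth $z$, and set*

$$W(z)^2=w(z)^2+\frac{2\eta qz^2}{\pi k^2w(0)^2}.$$

*Then, for every $0<\theta<1$,*

$$-\frac{d\ln T}{dz}\ge\left[\frac{\pi kW^2}{12\,\theta(1-\theta)^2\,q\,m\,T^2}+\frac1{(1-\theta)V_\infty}\right]^{-1}. \tag{6}$$

*Proof.* Normalize the input to one. For pulses, norms include integration over $t$. Fix a depth $z_1$, put $\tau=(z-z_1)/k$, and define

$$K(z)=\|(\mathbf r+i\tau\nabla)u\|_2^2+\eta qm\tau^2\int|u|^4\,d^2r.$$

At constant $m$, diffraction and defocusing cubic refraction conserve $K$. This is the pseudoconformal law in two dimensions [16]. Both absorption and the decrease of $m$ reduce the second term.

The first term equals $\tau^2\|\nabla\tilde u\|_2^2$, where $\tilde u=e^{-ir^2/2\tau}u$. Absorption changes it at the rate

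$$-\tau^2\int\left(V|\nabla\tilde u|^2+\tfrac12\nabla V\cdot\nabla|u|^2\right).$$

This rate is nonpositive for the cubic law. For the cumulative laws, $V=h(F)$ with $h$ increasing and concave, and $|u|^2$ is proportional to $\partial_tF$. Integration by parts gives

$$2\int\nabla V\cdot\nabla\partial_tF\,dt=h'(F)|\nabla F|^2\Big|_{t=\infty}-\int h''(F)\,\partial_tF\,|\nabla F|^2\,dt\ge0,$$

so the rate is again nonpositive. Thus $K(z_1)\le K(0)$.

Let $\varrho=|u|^2$ for the cubic law, and $\varrho=\int|u|^2dt$ otherwise. Evaluating $K(0)$ on the Gaussian input gives, at every depth,

$$\int r^2\varrho\,d^2r\le W^2/2. \tag{7}$$

Put $c=k/(2qm)$. Power or energy balance gives

$$-\frac{dT}{dz}\ge\int\frac{\varrho^2}{c+\varrho/V_\infty}\,d^2r.$$

This is an equality for the cubic and unsaturated laws. For the three-level law it follows from $y-1+e^{-y}\ge y^2/(2+y)$.

Choose $R^2=W^2/(2\theta T)$ and $\phi=\max(1-r^2/R^2,0)$. By (7), $S=\int\phi\varrho\,d^2r\ge(1-\theta)T$. Since $\int\phi^2d^2r=\pi R^2/3$ and $\phi^2\le\phi$, the Cauchy–Schwarz inequality gives

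$$S^2\le-\frac{dT}{dz}\left(\frac{c\pi R^2}{3}+\frac S{V_\infty}\right).$$

The resulting lower bound on $-dT/dz$ increases with $S$. Substituting $S=(1-\theta)T$ gives (6). ∎

## 4. Results and Discussion

We first give limits that no beam can pass.

**Theorem 1.** *In Class I, every beam satisfies*

$$q\ge\frac{16A}{\left(1+\sqrt{1-\nu A}\right)^4}. \tag{8}$$

*For $\eta=0$, the threshold is at least $0.941P_*$. Moreover, $qT\ge16/27$ whenever $q\ge64/27$, so the output power is then at least $32T_0/(27k\beta)$.*

*Proof.* Since $V\le\beta|u|^2$, we have $\|V\|_2^2\le\beta\iint V|u|^2=\beta PA$. Thus $x^2\le qA/16$, and (5) gives (8).

For $\eta=0$, the right side of (8) increases with $A$. It equals $0.9419\ldots$ at $A=1/2$ and $64/27$ at $A=3/4$.

Suppose $q\ge64/27$ and $qT<16/27$. By continuity, $\|u(z)\|_2^2/P_*=64/27$ at some depth. The rest of the sample then has $A>3/4$, which contradicts (8) applied to that part. ∎

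**Theorem 2.** *In Class II, every beam and pulse shape satisfies*

$$qT\ge\Phi\big(\min\{X,x_1\}\big),\qquad X=\tfrac12\sqrt{qA}, \tag{9}$$

*where*

$$\Phi(X)=2X+2(\nu-2)X^2+\tfrac23\nu^2X^3.$$

*For $\eta=0$, the threshold is at least $0.961E_*$. Moreover, $qT\ge2/3$ whenever $q\ge14/3$, so the output energy is then at least $8T_0/(3k\kappa)$.*

*Proof.* Let $e(t)$ be the energy incident up to time $t$, and let $D(t)$ be the loss from $\iint|u|^2d^2r\,dt$ up to that time, both in units of $E_*$. Integrating the Class II condition over the sample gives $\|V(t)\|_2^2\le2\kappa E_*D(t)$. Hence $x(t)\le\sqrt{D(t)}/2$.

Lemma 1 gives $dD\le a(\sqrt D/2)\,de$, and therefore

$$d(e-D)\ge\left[\frac1{a(\sqrt D/2)}-1\right]dD.$$

Substituting $D=4y^2$ and integrating over the pulse,

$$qT\ge\int_0^{\min\{X,x_1\}}\left[2(1+\nu y)^2-8y\right]dy,$$

which is (9).

For $\eta=0$ we have $x_1=1$ and $\Phi(X)=\frac23[1-(1-X)^3]$. Note also that $q=4X^2+qT$.

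Suppose $T\le1/2$. If $X\ge1$, then $q\ge4$. Otherwise $4X^2\ge qT\ge\Phi(X)$, which requires $X\ge X_h=(9-\sqrt{69})/2$. Then

$$q\ge4X_h^2+\Phi(X_h)=300-36\sqrt{69}=0.9615\ldots$$

Finally, let $q\ge14/3$. If $X\ge1$, (9) gives $qT\ge2/3$. If $X<1$, then $qT=q-4X^2>2/3$. ∎

Gaussian beams come close to these limits.

**Theorem 3.** *(a) Assume the cubic law with $n_2\le0$, or the unsaturated law with $Q=0$. Focus a Gaussian beam at depth $\sqrt{z_0L}$. Then*

$$\liminf_{z_0\to0}T^{-2}\ge1+\frac{16q}{9\sqrt{1+\eta q/2\pi}}. \tag{10}$$

*In particular, for $\eta=0$ the optimal threshold has $q\le27/16$.*

*(b) Assume the three-level law with $Q=0$, and put $\gamma=\ln2/(V_\infty L)$. If $\gamma\ge1$, no beam reaches $T=1/2$. If $\gamma<1$, the optimal threshold $E_{\rm th}$ satisfies*

$$0.961\le\frac{E_{\rm th}}{E_*}\le\frac{6.71}{T_0(1-\gamma)^2(1+\gamma)}. \tag{11}$$

*A Gaussian beam focused at $L/2$ with $z_0=L/\sqrt{12}$ achieves the upper value.*

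*Proof.* (a) With $\theta=1/3$ and $V_\infty=\infty$, (6) becomes

$$\frac{d\,T^{-2}}{dz}\ge\frac{32qm}{9\pi kW^2}.$$

Write $z=\sqrt{z_0L}+z_0\zeta$. As $z_0\to0$ at fixed $\zeta$, we have $m\to1$ and $W^2/w_0^2\to1+\zeta^2+\eta q/2\pi$. The range of $\zeta$ expands to the whole line. Integration and Fatou's lemma give (10).

(b) Since $V<V_\infty$, we have $T>e^{-V_\infty L}$. This is the familiar saturation floor [5,6], and it settles the case $\gamma\ge1$. The lower bound in (11) is Theorem 2.

For the stated beam, the mean of $w^2$ over the sample is $2L/(\sqrt3k)$. Suppose the final transmittance exceeds $1/2$. Insert $T(z)>1/2$ and $m\ge T_0$ in (6), integrate, and use the convexity of $1/s$. This gives

$$\frac1{\ln2}<\frac1{\ln(1/T)}\le\frac{2\pi}{3\sqrt3\,\theta(1-\theta)^2qT_0}+\frac{\gamma}{(1-\theta)\ln2}.$$

Choosing $\theta=(1-\gamma)/2$ yields

$$qT_0(1-\gamma)^2(1+\gamma)<\frac{16\pi\ln2}{3\sqrt3}<6.71.$$

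Any input at or above the upper value in (11) therefore gives $T\le1/2$. ∎

For the cubic and unsaturated laws without refraction, Theorems 1–3 fix the optimal threshold within a factor of 1.8.

The gap closes for a cascade. Divide a uniform sample into $M$ equal cells, separated by arbitrary lossless linear optics acting on the transverse field. The linear transmittance is still $T_0$. Let $q_0$ be the input in units of $P_*$ or $E_*$, and now put

$$\varepsilon_j=q_0T_0^{(j-1)/M},\qquad q=\sum_{j=1}^M\varepsilon_j.$$

**Theorem 4.** *Assume the cubic or unsaturated law, with $Q=\eta_sV$ for a constant $\eta_s$ of either sign. The infimum of $T$ over all beams and intermediate optics is*

$$T_{\rm opt}=\frac1{1+q}+O\!\left(\frac{q^2}M\right). \tag{12}$$

*The implied constant depends only on $T_0$, $\eta_s$ and an upper bound for $q$.*

*Proof.* We have $\varepsilon_j\le q/(MT_0)$ and $\sum\varepsilon_j^2=O(q^2/M)$. We may assume that $q/M$ is small, since otherwise (12) is trivial.

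*Lower bound.* Consider one cell with small normalized input $p$. Inequality (8) first gives $A=O(p)$ and then $A\le p+O(p^2)$. In Class II, $X\le\sqrt p/2$ is small, so (9) gives $X\le p/2+O(p^2)$. Again $A=4X^2/p\le p+O(p^2)$.

Let $t_j$ be the normalized transmittance after $j$ cells, with $t_0=1$. Cell $j$ has $p=\varepsilon_jt_{j-1}$, so

$$1/t_j\le1/t_{j-1}+\varepsilon_j+O(\varepsilon_j^2).$$

Summation gives the lower bound in (12).

*Upper bound.* Use a Gaussian beam $g$ of unit norm, focused in each cell as in Theorem 3(a). Image each focal plane onto the next with unit magnification. Describe the field by its free continuation $v$ to the focal plane, and measure $z$ from that plane.

Iterate the integral form of Eq. (1) once, estimating the remainder by (2)–(4). Uniformly for $\|v\|_2\le1$, cell $j$ acts as

$$v\mapsto v-\tfrac12\varepsilon_j(1-i\eta_s)\mathcal N_m(v)+O(\varepsilon_j^2),$$

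$$\mathcal N_m(v)=\frac2k\int m\,U(-z)\left[|U(z)v|^2\,U(z)v\right]dz.$$

Here $m$ is measured from the cell entrance and vanishes outside the cell. For the unsaturated law, replace $|U(z)v|^2$ by $2\int_{-\infty}^t|U(z)v|^2dt'$. By (2) and its dual, $\mathcal N_m$ is Lipschitz on the unit ball of $L^2$, with a constant independent of $m$ and of the focusing.

For $m\equiv1$, $\mathcal N_m$ is the resonant operator of [18]. Because $g$ maximizes (2), its Euler–Lagrange equation is $\mathcal N_1(g)=g$. Dominated convergence in $L^{4/3}$ and the dual of (2) then show that $\|\mathcal N_m(g)-g\|_2\to0$ as $z_0\to0$.

Consider the trajectory $v=\chi(s)g$, $0\le s\le q$, defined by

$$\partial_s\chi=-\tfrac12(1-i\eta_s)|\chi|^2\chi$$

for the cubic law, and by

$$\partial_s\chi=-(1-i\eta_s)\,\chi\int_{-\infty}^t|\chi|^2dt'$$

for the unsaturated law. In both cases $\mathcal T=\|v\|_2^2$ obeys $d\mathcal T/ds=-\mathcal T^2$, so $\mathcal T(q)=1/(1+q)$.

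For sufficiently small $z_0$, cell $j$ reproduces a step of length $\varepsilon_j$ along this trajectory with error $O(\varepsilon_j^2)$. Each cell amplifies earlier errors by at most $1+O(\varepsilon_j)$. The total error is therefore $O(q^2/M)$. ∎

Taking $M=1$ shows that (8) and (9) are sharp to first order for every $\eta$. For large $M$, the optimal threshold power is

$$P_{\rm th}=\frac{2}{k\beta M}\,\frac{\ln(1/T_0)}{1-T_0}\,\left[1+O(1/M)\right], \tag{13}$$

and the energy threshold follows on replacing $P_*$ by $E_*$. In this limit, materials with equal $T_0$ are ranked by $n_0\beta$ or $n_0\kappa$ alone.

Table 1 applies (8) and (10) to the coefficients of Elim *et al.* [2]. Within the cubic law used to fit their Z-scans, three conclusions follow.

1. At 5% nonlinear loss, concentrated $C_{60}$ with a suitable Gaussian beam outperforms concentrated Fol and Fol/PSVPy32 with *any* beam. No beam shaping reverses the reported ranking at this level.
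2. At the same level, both concentrated derivatives can outperform dilute $C_{60}$ with any beam.
3. At 50% loss in a long cascade, the optimal threshold of concentrated Fol/PSVPy32 tends to 1.92 times that of concentrated $C_{60}$, and to 0.91 times that of concentrated Fol. The composite therefore needs 1.92 times as many foci to match $C_{60}$.

The role of concentration can also be stated exactly. For any local unimolecular kinetics, multiply the concentration by $C$ and rescale $z\to z/C$ and $\mathbf r\to\mathbf r/\sqrt C$. Equation (1), $T_0$ and $T$ are unchanged, while the input is divided by $C$. The optimal threshold at fixed $T_0$ is thus inversely proportional to concentration. Theorems 2 and 3(b) show that it is positive and finite for a three-level absorber with $Q=0$ and $\gamma<1$. A comparison at fixed waist does not realize this gain.

Table 1 is conditional on the cubic law. The fitted $\beta$ in [2] decreases at higher input energy, so its upper bounds should not be read as predictions for real fullerene solutions. Theorems 2 and 3(b) are the appropriate results for a saturating nanosecond response.

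For example, the 1 mm composite sample of [2] has $\sigma_g\approx4.25\times10^{-18}$ cm² and $\alpha_0\approx3.57$ cm⁻¹. In the three-level model without refraction,

$$E_*\approx\frac{0.58\ \mu\text{J}}{\sigma_e/\sigma_g-1}.$$

A threshold exists if and only if $\sigma_e/\sigma_g$ exceeds $1+\ln2/\ln(1/0.7)\approx2.94$. This ratio was not measured in [2]. If a modified composite reached a ratio of 10, its optimal threshold would lie between 0.062 and 0.84 μJ, and a 5.8 μm waist would achieve the upper value. For comparison, the best threshold in [2], 2.3 J/cm² for $C_{60}$, corresponds to about 44 μJ when read as an on-axis fluence.

## 5. Conclusions

Diffraction imposes a minimum threshold and a minimum clamped output on an absorptive limiter, whatever the beam or pulse shape. Both are set by $2/(k\beta)$ for an instantaneous response and by $4/(k\kappa)$ for a cumulative one. Without refraction or saturation, a single Gaussian focus comes within a factor of 1.8 of the threshold bound. A long cascade attains the exact optimum $T=1/(1+q)$, with or without refraction. The bounds also compare $C_{60}$ and the fullerenol composite independently of the beam used.

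The exact single-cell constant remains undetermined. At the strong refraction of the samples in Table 1, the 50% bounds still differ by factors of 10 to 22. Resonators, apertures, nonlinear scattering and nonparaxial focusing lie outside the model.

## References

1. L. W. Tutt and A. Kost, *Nature* **356**, 225 (1992).
2. H. I. Elim, W. Ji, G. C. Meng, J. Ouyang and S. H. Goh, "Nonlinear optics and optical limiting properties of multifunctional fullerenol/polymer composite," arXiv preprint (December 2002).
3. M. Sheik-Bahae, A. A. Said, D. J. Hagan, M. J. Soileau and E. W. Van Stryland, *Opt. Eng.* **30**, 1228 (1991).
4. J. A. Hermann and R. G. McDuff, *J. Opt. Soc. Am. B* **10**, 2056 (1993).
5. P. A. Miles, *Appl. Opt.* **33**, 6965 (1994).
6. T. Xia, D. J. Hagan, A. Dogariu, A. A. Said and E. W. Van Stryland, *Appl. Opt.* **36**, 4110 (1997).
7. D. I. Kovsh, S. Yang, D. J. Hagan and E. W. Van Stryland, *Appl. Opt.* **38**, 5168 (1999).
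8. F. E. Hernández *et al.*, *J. Nonlinear Opt. Phys. Mater.* **9**, 423 (2000).
9. Z. Kuang, L. Zhang and O. D. Miller, *Optica* **7**, 1746 (2020).
10. O. D. Miller and F. Monticone, arXiv:2605.24738 (2026).
11. M. Tsang, *Phys. Rev. Lett.* **101**, 033602 (2008).
12. D. Foschi, *J. Eur. Math. Soc.* **9**, 739 (2007); D. Hundertmark and V. Zharnitsky, *Int. Math. Res. Not.* **2006**, 34080.
13. T. Duyckaerts, F. Merle and S. Roudenko, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* **10**, 427 (2011).
14. W. Beckner, *Ann. of Math.* **102**, 159 (1975).
15. E. H. Lieb, *Ann. of Math.* **118**, 349 (1983).
16. T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).
17. S. N. Vlasov, V. A. Petrishchev and V. I. Talanov, *Radiophys. Quantum Electron.* **14**, 1062 (1971).
18. E. Faou, P. Germain and Z. Hani, *J. Amer. Math. Soc.* **29**, 915 (2016).

**Table 1.** Bounds on the least input power giving 5% and 50% nonlinear loss in a single cell, optimized over all beams under the cubic law. The values of $\beta$ and $n_2$ are from [2], where d and c denote dilute and concentrated samples. We take $\lambda=532$ nm, $n_0=1.50$ for toluene ($C_{60}$) and $n_0=1.43$ for dimethylformamide (the other samples). Lower ends follow from (8) and upper ends from (10). Intervals are rounded outward and exclude measurement uncertainty.

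| Sample | $\beta$ (cm/GW) | $n_2$ ($10^{-12}$ cm²/W) | $\eta$ | $P_*$ (W) | 5% loss (W) | 50% loss (W) |
|---|---|---|---|---|---|---|
| $C_{60}$-d | 46 | −0.43 | 2.21 | 245 | 11.0–15.1 | 54–555 |
| $C_{60}$-c | 165 | −2.06 | 2.95 | 68.4 | 2.9–4.3 | 11–170 |
| Fol-d | 13 | −0.21 | 3.82 | 911 | 36–57 | 115–2520 |
| Fol-c | 82.1 | −1.08 | 3.11 | 144 | 6.1–8.9 | 22–366 |
| Fol/PSVPy32-d | 12.7 | −0.19 | 3.53 | 932 | 38–58 | 128–2490 |
| Fol/PSVPy32-c | 90.3 | −1.19 | 3.11 | 131 | 5.5–8.1 | 20–333 |
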